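\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hlat}{Hlat}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{ex}[pro]{Example}
\newtheorem{rem}[pro]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\par\rightline{$\square$}}

\begin{document}

\title{Spectral kernels and quasianalytic $n$-tuples of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of K\'erchy's theorem that an asymptotically non-vanishing commuting $n$-tuple of operators is quasianalytic or has a proper hyperinvariant subspace.
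His characterizations of quasianalyticity by cyclic vectors and by residual sets are obtained as well, without any use of von Neumann algebras.
\end{abstract}

\section{Introduction}
\label{intro}

A standard way to find invariant subspaces of a Hilbert space operator is to intertwine it with a unitary operator and to pull back the spectral subspaces.
The underlying construction is due to Sz.-Nagy \cite{Nagy}, and its universal form is the unitary asymptote; see Chapter IX of \cite{NFBK}.
When the asymptote is non-zero, the method produces a proper hyperinvariant subspace unless the operator is quasianalytic.
K\'erchy established this dichotomy for contractions in \cite{K01} (see also \cite{K13}), for polynomially bounded operators in \cite{K16}, and for general commuting $n$-tuples in \cite{K19}.
The recently announced counterexample to the hyperinvariant subspace problem \cite{OA}, \cite{MT} is quasinilpotent, so it lies outside the asymptotically non-vanishing class.
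For recent work related to this class see \cite{K26}.

The aim of this note is to simplify the proof of the general dichotomy, Theorem 30 of \cite{K19}, and of the other three theorems of that paper, Theorems 35, 38 and 40, which characterize quasianalyticity.
(The numbers refer to the arXiv version.)
These statements, and the notions occurring in them, are K\'erchy's.
In \cite{K19} the hyperinvariant subspaces are transferred from a chosen asymptote by the commutant mapping, and a separate argument with polar decompositions shows that quasianalyticity does not depend on the choice.
The cyclicity criterion is reached there through residual sets, a vector of maximal spectral type, and the identification of a bicommutant with an $L^\infty$ space.
The last step rests on the Banach--Alaoglu, Krein--Smulian, Lusin and double commutant theorems.
We avoid all these steps.
Our tools are the spectral theorem, the uniqueness theorem for Fourier coefficients of measures and, for two of the characterizations, the Radon--Nikodym theorem.

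In Section \ref{kernels} we attach a subspace to every Borel subset of the torus, using all unitary intertwining pairs at once.
These subspaces are hyperinvariant by their definition, and quasianalyticity says exactly that all of them are trivial.
This proves the dichotomy.
Section \ref{cyclic} derives the cyclicity criterion by writing down the required operators of the commutant.
Section \ref{residual} translates the result into the language of residual sets.

Throughout, Hilbert spaces are complex, subspaces are closed, and transformations are bounded and linear.
Separability is used only in Section \ref{residual}.
We write $\T$ for the unit circle, $\B_n$ for the $\sigma$-algebra of Borel subsets of $\T^n$, and $\omega^c=\T^n\setminus\omega$.
For $\kk\in\Z^n$ we put $\zz^\kk=z_1^{k_1}\cdots z_n^{k_n}$, and similarly for $n$-tuples of unitaries.

\section{Spectral kernels and hyperinvariant subspaces}
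\label{kernels}

Let $\TT=(T_1,\dots,T_n)$ be a commuting $n$-tuple of operators on $\HH$.
If $\TT'$ is another one, then $\I(\TT,\TT')$ is the set of transformations $Y$ with $YT_i=T_i'Y$ for all $i$.
A subspace is \emph{hyperinvariant} for $\TT$ if it is invariant under the commutant $\{\TT\}'=\I(\TT,\TT)$.
These subspaces form the lattice $\Hlat\TT$, whose \emph{trivial} members are $\{0\}$ and $\HH$.

By the spectral theorem (see Chapter IX of \cite{Conway}), a commuting $n$-tuple $\UU$ of unitaries on $\K$ has a unique spectral measure $E\colon\B_n\to\{\UU\}'$ such that $\UU^\kk=\int\zz^\kk\,dE$ for all $\kk\in\Z^n$.
Its \emph{localization} at $x\in\K$ is the finite measure $E_x(\omega)=\|E(\omega)x\|^2$.
If $\UU'$ is a second such $n$-tuple, with spectral measure $E'$, then
\begin{equation}
\label{intertwine}
YE(\omega)=E'(\omega)Y\qquad\text{for all } Y\in\I(\UU,\UU'),\ \omega\in\B_n.
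\end{equation}
Indeed, $Y\UU^\kk={\UU'}^\kk Y$ for all $\kk\in\Z^n$, so for any vectors $x,y$ the complex measures $\langle YE(\cdot)x,y\rangle$ and $\langle E'(\cdot)Yx,y\rangle$ have the same Fourier coefficients.

We recall the definitions from \cite{K19}.
A \emph{unitary intertwining pair} $(X,\UU)$ of $\TT$ consists of a commuting $n$-tuple $\UU$ of unitaries and a transformation $X\in\I(\TT,\UU)$.
It is a \emph{unitary asymptote} if every unitary intertwining pair $(X',\UU')$ of $\TT$ satisfies $X'=YX$ with exactly one $Y\in\I(\UU,\UU')$.
The $n$-tuple $\TT$ is \emph{asymptotically non-vanishing}, written $\TT\in C_{*\cdot}$, if it has a unitary asymptote $(X,\UU)$ with $X\ne0$.
It is \emph{quasianalytic} if this asymptote can be chosen so that the measures $E_{Xh}$ $(0\ne h\in\HH)$ all have the same null sets.

We define the \emph{spectral kernel} of $\TT$ over $\omega\in\B_n$ as the subspace
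\[
\HH(\omega):=\bigcap_{(X',\UU')}\ker E'(\omega)X',
\]
where $(X',\UU')$ runs through all unitary intertwining pairs of $\TT$, and $E'$ is the spectral measure of $\UU'$.

\begin{pro}
\label{kernel}
Let $\omega\in\B_n$.
\begin{itemize}
\item[\textup{(a)}] The subspace $\HH(\omega)$ is hyperinvariant for $\TT$.
\item[\textup{(b)}] For every unitary asymptote $(X,\UU)$ of $\TT$ we have $\HH(\omega)=\ker E(\omega)X$.
\end{itemize}
\end{pro}

\begin{proof}
(a): Let $h\in\HH(\omega)$ and $C\in\{\TT\}'$.
If $(X',\UU')$ is a unitary intertwining pair of $\TT$, then so is $(X'C,\UU')$, whence $E'(\omega)X'Ch=0$.
Thus $Ch\in\HH(\omega)$.

(b): Writing $X'=YX$, we get $E'(\omega)X'=YE(\omega)X$ from \eqref{intertwine}.
So $\ker E(\omega)X$ is the smallest of the kernels being intersected.
\end{proof}

In particular, $\ker X=\HH(\T^n)$ is the same for all unitary asymptotes.
The main theorem is now immediate.

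\begin{thm}
\label{main}
An $n$-tuple $\TT\in C_{*\cdot}$ is quasianalytic if and only if all its spectral kernels are trivial.
Consequently, if $\TT\in C_{*\cdot}$ is not quasianalytic, then $\Hlat\TT$ is non-trivial.
\end{thm}

\begin{proof}
Let $(X,\UU)$ be any unitary asymptote of $\TT$.
By Proposition \ref{kernel}(b), $E_{Xh}(\omega)=0$ means that $h\in\HH(\omega)$.
Hence the measures $E_{Xh}$ $(h\ne0)$ have the same null sets exactly when each $\HH(\omega)$ contains either every non-zero vector or none.
The second assertion follows by Proposition \ref{kernel}(a).
\end{proof}

\begin{rem}
\textup{
The subspace $\ker E(\omega)X=X^{-1}(E(\omega^c)\K)$ is the one used in \cite{K19}.
The substitution $X\mapsto XC$ and the inclusion $\ker X\subset\ker X'$ also appear there.
The simplification comes from describing this subspace without reference to the asymptote.
Hyperinvariance and independence of the chosen asymptote then follow together, and a non-injective $X$ needs no separate treatment.
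}
\end{rem}

Spectral kernels can be proper even if no asymptote exists.

\begin{ex}
\textup{
The operator $(Rf)(z)=2zf(z)$ on the Hardy space $H^2$ has no unitary asymptote; see Example 14 of \cite{K19}.
Every unitary intertwining pair $(X',U')$ of $R$ satisfies $X'z^j=2^{-j}{U'}^jX'1$ for $j\ge0$.
Hence
\[
E'(\{\lambda\})X'f=f(\lambda/2)\,E'(\{\lambda\})X'1\qquad(f\in H^2,\ \lambda\in\T).
\]
One such pair is given by $X'f=f(\lambda/2)$ and $U'=\lambda I_\C$.
Therefore $\HH(\{\lambda\})=\{f\in H^2: f(\lambda/2)=0\}$.
}
\end{ex}

\section{Cyclic vectors of the commutant}
\label{cyclic}

From now on $\TT\in C_{*\cdot}$, and $(X,\UU)$ is any unitary asymptote of $\TT$, with $\UU$ acting on $\K$ and having spectral measure $E$.
For every $\omega\in\B_n$,
\begin{equation}
\label{null}
\HH(\omega)=\HH\iff E(\omega)=0.
\end{equation}
Indeed, the left side says that $E(\omega)X=0$, and the uniqueness requirement for the pair $(0,\UU)$ shows that $Y=0$ is the only solution of $YX=0$ in $\{\UU\}'$.

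The following lemma replaces the description of $\{\UU\}''$ and $\Hlat\UU$ in \cite{K19}.
Both the fact and the truncation used to prove it belong to classical multiplicity theory (see \cite{Halmos}), and no novelty is claimed for them.

\begin{lem}
\label{orbit}
If $x,y\in\K$ and $E_y$ is absolutely continuous with respect to $E_x$, then $y$ lies in the closure of $\{\UU\}'x$.
\end{lem}

\begin{proof}
Write $dE_y=\varphi\,dE_x$ with a Borel function $\varphi\colon\T^n\to[0,\infty)$.
For $j\in\N$ put $\omega_j=\{\varphi\le j\}$ and $y_j=E(\omega_j)y$.
Since $\omega_j$ increases to $\T^n$, we have $y_j\to y$.
For every trigonometric polynomial $p$,
\[
\|p(\UU)y_j\|^2=\int_{\omega_j}|p|^2\varphi\,dE_x\le j\,\|p(\UU)x\|^2.
\]
So $p(\UU)x\mapsto p(\UU)y_j$ is well defined and extends boundedly to the reducing subspace $\bigvee_{\kk\in\Z^n}\UU^\kk x$, where it intertwines each $U_i$ with itself.
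Extending it by zero on the orthogonal complement, we obtain $D_j\in\{\UU\}'$ with $D_jx=y_j$.
\end{proof}

\begin{thm}
\label{cyclicity}
The following are equivalent for $\TT\in C_{*\cdot}$:
\begin{itemize}
\item[\textup{(i)}] $\TT$ is quasianalytic;
\item[\textup{(ii)}] $\{\UU\}'Xh$ is dense in $\K$ for every non-zero $h\in\HH$;
\item[\textup{(iii)}] if $h\in\HH$ is non-zero and $\omega\in\B_n$, then $E(\omega)Xh=0$ implies $E(\omega)=0$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{kernel}(b) and \eqref{null}, condition (iii) says that every non-zero spectral kernel equals $\HH$.
This is equivalent to (i) by Theorem \ref{main}.

If (iii) holds and $h\ne0$, then every $E_y$ $(y\in\K)$ is absolutely continuous with respect to $E_{Xh}$, and Lemma \ref{orbit} gives (ii).
Conversely, if $E(\omega)Xh=0$, then $E(\omega)$ vanishes on $\{\UU\}'Xh$ by \eqref{intertwine}.
So (ii) implies (iii).
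\end{proof}

\begin{rem}
\textup{
The proof in \cite{K19} relies on the stronger fact that every member of $\Hlat\UU$ is a spectral subspace.
That fact needs separability, while Lemma \ref{orbit} does not.
For example, if $Ue_\lambda=\lambda e_\lambda$ on $\ell^2(\T)$, then $\ell^2(A)$ is hyperinvariant for every $A\subset\T$, but it is spectral only for Borel sets $A$.
}
\end{rem}

\section{Local and global residual sets}
\label{residual}

We keep the notation of Section \ref{cyclic} and assume, as in \cite{K19}, that $\HH$ is separable.
The invariants below are defined by lattice operations, so we first check that these operations make sense.

Let $\nu$ be a finite positive measure on $\B_n$, and order $\B_n$ by inclusion modulo $\nu$-null sets.
The usual exhaustion argument shows that every non-empty family $\F\subset\B_n$ has an infimum.
Namely, the class of countable intersections of members of $\F$ is closed under countable intersections, so $\nu$ attains its minimum on this class at some $\omega_0$.
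Minimality gives $\nu(\omega_0\setminus\omega)=0$ for all $\omega\in\F$, and every lower bound of $\F$ is contained in $\omega_0$ modulo a null set.
Suprema are obtained by taking complements.

If $\{e_j\}_{j\ge1}$ is an orthonormal basis of $\HH$, then the finite measure $\sum_j2^{-j}E_{Xe_j}$ has the same null sets as $E$, by \eqref{null}.
Thus infima exist modulo $E$-null sets.
In this sense, the \emph{local residual sets} and the \emph{quasianalytic spectral set} of $\TT$ are
\[
\omega(\TT,h)=\bigwedge\{\omega\in\B_n:E(\omega)Xh=Xh\},\qquad
\pi(\TT)=\bigwedge_{h\ne0}\omega(\TT,h).
\]

\begin{thm}
\label{full}
An $n$-tuple $\TT\in C_{*\cdot}$ is quasianalytic if and only if $\pi(\TT)=\T^n$ modulo $E$-null sets.
\end{thm}

\begin{proof}
An infimum is the largest element of the lattice exactly when every member of the family is.
So $\pi(\TT)=\T^n$ means that, for $h\ne0$, the equality $E(\omega)Xh=Xh$ forces $E(\omega^c)=0$.
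This is condition (iii) of Theorem \ref{cyclicity}, written for $\omega^c$.
\end{proof}

Finally, let $\TT$ be \emph{absolutely continuous}, that is, let $E$ vanish on the null sets of the normalized Lebesgue measure $m_n$ on $\T^n$.
Working now modulo $m_n$-null sets, put
\[
\omega_a(\TT,h)=\{dE_{Xh}/dm_n>0\}\qquad(h\in\HH)
\]
and
\[
\omega_a(\TT)=\bigvee_{h\in\HH}\omega_a(\TT,h),\qquad
\pi_a(\TT)=\bigwedge_{h\ne0}\omega_a(\TT,h).
\]
Then
\begin{equation}
\label{support}
E_{Xh}(\omega)=0\iff m_n(\omega\cap\omega_a(\TT,h))=0.
\end{equation}
Together with \eqref{null}, this shows that $E(\omega)=0$ exactly when $\omega\cap\omega_a(\TT)$ is $m_n$-null.
In other words, $\omega_a(\TT)$ is the measurable support of $E$.

\begin{thm}
\label{ac}
If $\TT\in C_{*\cdot}$ is absolutely continuous, then the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\TT$ is quasianalytic;
\item[\textup{(ii)}] $\pi_a(\TT)=\omega_a(\TT)$;
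\item[\textup{(iii)}] $\omega_a(\TT,h)=\omega_a(\TT)$ for every non-zero $h\in\HH$.
\end{itemize}
\end{thm}

\begin{proof}
By the proof of Theorem \ref{main}, quasianalyticity can be tested on the given asymptote.
So, by \eqref{support}, condition (i) says that the family $\{\omega_a(\TT,h)\}_{h\ne0}$ is constant.
Its infimum is $\pi_a(\TT)$, and its supremum is $\omega_a(\TT)$, since $\omega_a(\TT,0)$ is null.
A non-empty family in a complete lattice is constant exactly when its infimum equals its supremum, and also exactly when each member equals the supremum.
\end{proof}

\end{document}
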